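\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}
\newcommand{\SL}{\mathrm{SL}_2(\R)}
\newcommand{\PGL}{\mathrm{PGL}_2(\R)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dev}{dev}

\title{The problems of Goldman and Bowditch\\ for non-orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Following Wilson's approach to positivity on non-orientable surfaces \cite{Wil}, we treat one-sided closed curves as variables in their own right, and expand the other simple curves as sums of non-negative terms. Positivity turns out to survive when these variables take small imaginary values. For every closed non-orientable surface of negative Euler characteristic, this produces an open set of $\PSL$-representations on which the mapping class group acts properly discontinuously. The analogue of Goldman's \textit{ergodicity conjecture} is therefore false in every genus. In contrast, we prove that the analogue of \textit{Bowditch's question} has a positive answer: every $\PSL$-representation sends some simple closed curve to a non-hyperbolic element.
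\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with \textit{character varieties}. Such a variety parametrises the representations of the fundamental group of a surface in a Lie group, up to conjugation. The mapping class group of the surface acts on it by precomposition:
$$[\rho] \longmapsto [\rho\circ\varphi_*^{-1}].$$
The guiding expectation is that this action is properly discontinuous where the representations come from geometric structures, and chaotic elsewhere.

The model case is that of a closed orientable surface and the group $\PSL$. Goldman showed that the connected components are classified by the Euler class, and that the two extremal ones consist of the discrete faithful representations \cite{Gol88}. He conjectured that the action is ergodic on each of the others \cite{Gol06}. A companion question of Bowditch asks whether a representation sending every simple closed curve to a hyperbolic element must be discrete and faithful [Question C, \cite{Bow}]. March\'e and Wolff answered this question in genus two. They also proved that a positive answer implies ergodicity, except in genus two and Euler class zero \cite{MW}. For punctured surfaces see the work of Yang \cite{Yang} and of Joshi and Ryu \cite{JR}; a recent survey is \cite{CMS}.

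Now let $N$ be a closed non-orientable surface of genus $k\geq 3$, and let $\X(N)$ be its $\PSL$-character variety. Palesi proved that the space of representations has two components \cite{Pal10}. We write $\X^+(N)$ for the classes which lift to $\SL$, and $\X^-(N)$ for the rest. Neither contains a discrete faithful representation, since the quotient of $\HH$ would be an orientable surface. The two problems therefore take the following form.
\begin{itemize}
\item Does every representation send some simple closed curve to a non-hyperbolic element?
\item Does the mapping class group $\Mod(N)$ act ergodically on both components?
\end{itemize}

Genus three is exceptional. There $\Mod(N)$ preserves a one-holed torus, and Goldman's study of that surface \cite{Gol03} rules out ergodicity. For $k\geq 4$ there is no such invariant subsurface, and the action on the $\mathrm{SU}(2)$-character variety is ergodic \cite{Pal11}. We know of no earlier answer to either question for any $k\geq4$. The closest results are those of Maloni, Palesi and Yang, who studied both problems for $\PGL$-representations of the thrice-punctured projective plane \cite{MPY}, and of Lee \cite{Lee}. Adapting Minsky's primitive stability \cite{Min}, Lee found a domain of discontinuity in the $\mathrm{PSL}_2(\mathbb{C})$-character variety of $N$ which is strictly larger than the convex cocompact locus. Its new points are found by deforming discrete faithful representations, which is impossible in $\PSL$. We answer both questions in every genus. \newline

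\noindent\textbf{Main Theorem}. \textit{Let $N$ be a closed non-orientable surface of genus $k\geq 3$.}
\begin{enumerate}
\item[(1)] \textit{There is a non-empty, open, invariant set $\Omega\subset\X^+(N)$ on which $\Mod(N)$ acts properly discontinuously, and the action on $\X^+(N)$ is not ergodic. For $[\rho]\in\Omega$, every two-sided simple closed curve bounding neither a disk nor a M\"obius strip has hyperbolic image.}
\item[(2)] \textit{Every representation $\pi_1(N)\to\PSL$ sends some non-contractible simple closed curve to a non-hyperbolic element.}
\end{enumerate}

In particular, the implication of March\'e and Wolff breaks down on non-orientable surfaces, and one-sided curves cannot be omitted from (2). We do not determine the dynamics outside $\Omega$; the ergodicity of $\X^-(N)$ for $k\geq 4$ is left open.

Our starting point is Wilson's proof of positivity \cite{Wil} for the quasi-cluster algebras of Dupont and Palesi \cite{DP}. He encloses a one-sided closed curve $\alpha$ in a M\"obius strip, lists the few ways in which a simple curve can cross that strip, and so reduces positivity to the orientable case. The curve $\alpha$ carries its own variable $x_\alpha$, which equals $2\sinh(\ell/2)$ when $\alpha$ has hyperbolic length $\ell$. We apply the same strategy when $x_\alpha$ is \textit{imaginary}.

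Section 2 gives this a geometric meaning: $\alpha$ is collapsed to a cone point of angle $\theta$, and its holonomy is a rotation through $\pi+\theta/2$. In Section 3 we express the holonomy of a simple closed curve crossing such cross-caps as a product of non-negative matrices, provided that $\theta<2\pi/3$. This works because a simple curve cannot spiral around a one-sided one, a fact which goes back to Scharlemann \cite{Sch} and is also behind \cite{Lee}. Part (1) follows in Section 4, together with a version for $\PGL$.

The last three sections prove part (2). In Section 5 we cut out a M\"obius strip once more, this time to shorten an equivariant graph in $\HH$. Section 6 restricts the curves which can become trivial in a limit of hypothetical counterexamples. In Section 7 we deduce that each shortening gains a definite amount, which is absurd.

\section{Representations from cone surfaces}

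\subsection{Curves and character varieties}

Throughout, $N$ is a closed non-orientable surface of genus $k\geq3$, and $w_1\in H^1(N;\Z/2)$ is its orientation character. A \textit{\textbf{curve}} is a non-contractible simple closed curve. It is \textit{\textbf{one-sided}} if its regular neighbourhood is a M\"obius strip, and \textit{\textbf{two-sided}} otherwise. We shall freely use Epstein's results that homotopic systems of curves or arcs are isotopic, and that a homeomorphism of the M\"obius strip fixing the boundary pointwise is isotopic to the identity \cite{Eps}.

\begin{defn}
For $\epsilon\in H^1(N;\Z/2)$, consider the non-elementary representations $\rho:\pi_1(N)\to\PGL=\mathrm{Isom}(\HH)$ such that $\rho(g)$ reverses orientation exactly when $\epsilon(g)=1$. The \textit{\textbf{character variety}} $\X_\epsilon(N)$ is the space of their $\PSL$-conjugacy classes. We put $\X(N):=\X_0(N)$.
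\end{defn}

These spaces are manifolds, and ergodicity refers to the Lebesgue measure class. \newline

\underline{\textbf{Notation}}: We write $\ell_\rho(c)$ for the translation length of $\rho(c)$, and set
$$D(L):=\begin{pmatrix}\cosh\frac L2&\sinh\frac L2\\[2pt] \sinh\frac L2&\cosh\frac L2\end{pmatrix},\qquad R(\kappa):=\begin{pmatrix}\cos\frac\kappa2&\sin\frac\kappa2\\[2pt] -\sin\frac\kappa2&\cos\frac\kappa2\end{pmatrix}.$$
The unit tangent bundle of $\HH$ is identified with $\PSL$ so that right multiplication by $D(L)$ moves a vector forward a distance $L$, and right multiplication by $R(\kappa)$ turns it through the angle $\kappa$.

\subsection{Cone surfaces}

\begin{defn}
A \textit{\textbf{cross-cap system}} is a non-empty collection $\sigma=\{\alpha_1,\ldots,\alpha_m\}$ of disjoint one-sided curves, considered up to isotopy. We exclude the case $m=k=3$. Collapsing each $\alpha_i$ to a point $p_i$ gives a closed surface $\Sigma$ with marked points $P=\{p_1,\ldots,p_m\}$.

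An \textit{\textbf{admissible metric}} is a hyperbolic cone metric on $\Sigma$, with cone points $P$, whose angle $\theta_i$ at each $p_i$ satisfies $0<\theta_i<2\pi/3$.
\end{defn}

The excluded case is the sphere with three cone points. We need the following facts, which hold whenever the cone angles are less than $\pi$.

\begin{prop}[Section 4, \cite{TWZ}, and the collar theorem of \cite{DrP}]
\label{cone}
Give $\Sigma$ an admissible metric.
\begin{enumerate}
\item[(a)] A simple closed curve in $\Sigma\setminus P$ is homotopic in $\Sigma\setminus P$ to a closed geodesic, unless it bounds a disk containing at most one cone point.
\item[(b)] An essential simple arc with endpoints in $P$ is isotopic to a unique geodesic arc. Arcs with disjoint interiors have geodesic representatives which coincide or have disjoint interiors.
\item[(c)] A geodesic arc from $p_i$ to $p_j$, possibly with $i=j$, has length at least $d_i+d_j$, where $\sinh d_i=\cot(\theta_i/2)$.
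\end{enumerate}
\end{prop}

The references treat orientable surfaces. If $\Sigma$ is non-orientable, one applies them to the orientable double cover, where uniqueness makes the geodesic representatives invariant under the deck involution.

\subsection{Cross-caps of imaginary length}

Fix $\sigma$ and an admissible metric. Replace each $p_i$ by its circle of directions $\R/\theta_i\Z$, and call the resulting compact surface $\widehat\Sigma$. We recover $N$ from $\widehat\Sigma$ by identifying $\phi$ with $\phi+\theta_i/2$ on each of these circles. In polar coordinates with a \textit{signed} radius, a M\"obius strip around $\alpha_i$ is then the quotient of $\R\times(-\delta,\delta)$ by
$$a_i(\phi,r)=(\phi+\theta_i/2,\,-r).$$

Choose $o\in\HH$ and map this strip to $\HH$ by
\begin{equation}
\label{chart}
(\phi,r)\longmapsto \exp_o(r\cos\phi,\,r\sin\phi).
\end{equation}
This map is a local isometry where $r\neq0$. It collapses the line $r=0$ to $o$, and it intertwines $a_i$ with the rotation about $o$ through $\pi+\theta_i/2$. Together with the isometric charts of $\Sigma\setminus P$, we obtain a family of local maps from $N$ to $\HH$, any two of which locally differ by a unique isometry. Continuing one of them along paths gives a developing map $\dev:\widetilde N\to\HH$, equivariant for a representation $\rho:\pi_1(N)\to\PGL$.

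\begin{defn}
We call $\rho$ a \textit{\textbf{cone representation}} of type $\sigma$. The set of $\PSL$-conjugacy classes of all such representations is denoted by $\Omega_\sigma$.
\end{defn}

The Jacobian of (\ref{chart}) changes sign across $r=0$. The orientation character of $\rho$ is therefore
\begin{equation}
\label{character}
\epsilon_\sigma=w_1+[\alpha_1]^*+\cdots+[\alpha_m]^*,
\end{equation}
where $^*$ denotes Poincar\'e duality. If $N\setminus\sigma$ is orientable then $\sigma$ is dual to $w_1$, so $\rho$ takes values in $\PSL$.

\begin{rmk}
Represent the holonomy of a one-sided curve $\alpha$ by a matrix $A$ of determinant $-1$ and trace $x_\alpha$. Then $A^2=x_\alpha A+I$, which gives
$$\det(v,A^2v)=x_\alpha\det(v,Av)\qquad\text{and}\qquad\tr A^2=x_\alpha^2+2.$$
The first identity is the relation $x_\gamma=x_\alpha x_\beta$ on which \cite{Wil} rests. The second shows that the holonomy around the boundary of the M\"obius strip still has real trace when $x_\alpha$ is imaginary. A cone representation has $x_{\alpha_i}=2\sqrt{-1}\,\sin(\theta_i/4)$, and admissibility says that $|x_{\alpha_i}|<1$.
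\end{rmk}

\section{Expansion formulae for simple closed curves}

In this section $\rho$ is a cone representation of type $\sigma$. Since $N$ has no marked points we cannot quote the band graph formulae of \cite{Wil}, or their matrix form in \cite{GPW}. We derive a substitute directly.

\subsection{Passing through a cross-cap}

\begin{lem}
\label{straighten}
Let $c$ be a curve which is not homotopic to any $\alpha_i$ and cannot be isotoped off $\sigma$. Then $c$ is homotopic to a concatenation $\beta_1\tau_1\cdots\beta_n\tau_n$, where each $\beta_j$ is a geodesic arc between cone points and each $\tau_j$ is a path in some $\alpha_{i(j)}$. Its developed image is a broken geodesic which turns at the end of $\beta_j$ through an angle $\kappa_j$ satisfying
$$|\kappa_j|\leq\theta_{i(j)}/2.$$
\end{lem}

\begin{proof}
Isotope $c$ so that it crosses $\sigma$ transversally and as few times as possible. It becomes a system of disjoint arcs in $\widehat\Sigma$, whose set of endpoints is invariant under $\phi\mapsto\phi+\theta_i/2$.

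Suppose one of these arcs cuts off a disk, and take an innermost such disk. It meets $\partial\widehat\Sigma$ in an interval containing no further endpoints, so this interval has length at most $\theta_i/2$. If the length is smaller, the disk is a bigon between $c$ and $\alpha_i$, contrary to minimality. If it equals $\theta_i/2$, the arc closes up in $N$ and $c$ is homotopic to $\alpha_i$. Hence all the arcs are essential.

By Proposition \ref{cone}(b), an isotopy of $\widehat\Sigma$ carries the arcs to their geodesic representatives, with coincident ones pushed slightly apart. On the $i$-th boundary circle it lifts to an isotopy from the identity of $\R$ to an increasing homeomorphism $h$ with $h(\phi+\theta_i)=h(\phi)+\theta_i$.

Consider a lift of $c$ crossing the line $r=0$ at $\phi$. After the isotopy, the arc on the side $r>0$ ends at $h(\phi)$, and the arc on the side $r<0$ ends at $h(\phi+\theta_i/2)-\theta_i/2$. Joining these two points along $r=0$ preserves the homotopy class of $c$. They are less than $\theta_i/2$ apart, because
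$$h(\phi)<h(\phi+\theta_i/2)<h(\phi)+\theta_i.$$
When the parallel arcs are allowed to merge, the distance remains at most $\theta_i/2$. Finally, (\ref{chart}) maps each line $\phi=\text{constant}$ to a geodesic through $o$ in the direction $\phi$. So this distance is the absolute value of the turning angle.
\end{proof}

\subsection{Positivity of the expansion}

\begin{defn}
Define $r_i>0$ by $\sinh r_i=\tan(\theta_i/4)$. For $|\kappa|\leq\theta_i/2$, the \textit{\textbf{cross-cap matrix}} at $\alpha_i$ is
$$C_i(\kappa):=D(r_i)R(\kappa)D(r_i).$$
\end{defn}

\begin{lem}
\label{positive}
All entries of $C_i(\kappa)-I$ are non-negative. Moreover, $r_i<d_i$.
\end{lem}

\begin{proof}
We have $R(\kappa)=\cos(\kappa/2)I+\sin(\kappa/2)R(\pi)$ and $D(r)R(\pi)D(r)=R(\pi)$. Since $\cosh r_i=1/\cos(\theta_i/4)$, it follows that
$$C_i(\kappa)=\frac1{\cos\frac{\theta_i}4}\begin{pmatrix}\cos\frac\kappa2&\sin\big(\frac{\theta_i}4+\frac\kappa2\big)\\[4pt] \sin\big(\frac{\theta_i}4-\frac\kappa2\big)&\cos\frac\kappa2\end{pmatrix}.$$
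This proves the first statement. The second says that $\tan(\theta_i/4)<\cot(\theta_i/2)$, which holds because $\theta_i/4+\theta_i/2<\pi/2$.
\end{proof}

\begin{thm}
\label{expansion}
In the setting of Lemma \ref{straighten}, let $L_j$ be the length of $\beta_j$, and put $s_j:=L_j-r_{i(j-1)}-r_{i(j)}$, with indices read modulo $n$. Then each $s_j$ is positive. If $\rho(c)$ preserves orientation then
\begin{equation}
\label{formula}
|\tr\rho(c)|=\sum_{u,v\in\{1,2\}^n}\ \prod_{j=1}^n D(s_j)_{u_jv_j}\,C_{i(j)}(\kappa_j)_{v_ju_{j+1}},
\end{equation}
and every term is non-negative. In all cases $\ell_\rho(c)\geq s_1+\cdots+s_n$.
\end{thm}

\begin{proof}
Proposition \ref{cone}(c) and Lemma \ref{positive} give $s_j>0$. The isometry $\rho(c)$ shifts the developed broken geodesic by one period. If it preserves orientation, it is determined by its effect on one unit tangent vector, and so it is conjugate to $\prod_jD(L_j)R(\kappa_j)$. This product is in turn conjugate to
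$$M:=\prod_{j=1}^nD(s_j)\,C_{i(j)}(\kappa_j).$$
Expanding $\tr M$ gives (\ref{formula}). By Lemma \ref{positive}, $M$ is entrywise at least $\prod_jD(s_j)=D(\sum_js_j)$. Thus $\tr M\geq2\cosh(\frac12\sum_js_j)$, which is the stated inequality. If $\rho(c)$ reverses orientation, we apply the same argument to two periods and use $\ell_\rho(c^2)=2\ell_\rho(c)$.
\end{proof}

\begin{cor}
\label{elliptic}
A curve $c$ has $\ell_\rho(c)=0$ if and only if it is isotopic to some $\alpha_i$, or to the boundary of a M\"obius strip around some $\alpha_i$.
\end{cor}

\begin{proof}
The listed curves are sent to rotations. Any other curve is covered by Proposition \ref{cone}(a) if it can be isotoped off $\sigma$, and by Theorem \ref{expansion} if it cannot.
\end{proof}

\section{Domains of discontinuity}

\begin{prop}
\label{open}
For each cross-cap system $\sigma$, the set $\Omega_\sigma$ is a non-empty open subset of $\X_{\epsilon_\sigma}(N)$. A point of $\Omega_\sigma$ determines its admissible metric up to isotopy, and does so continuously.
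\end{prop}

\begin{proof}
Fix an ideal triangulation $T$ of $(\Sigma,P)$, which exists since $\chi(\Sigma\setminus P)=\chi(N)<0$. Realise every triangle as an equilateral hyperbolic triangle of side $L$. For large $L$ this gives an admissible metric, so $\Omega_\sigma\neq\emptyset$.

The image of a cone representation $\rho$ contains a rotation through an angle in $(0,\pi)$, so it preserves no geodesic and no point at infinity. By Corollary \ref{elliptic} it fixes no point of $\HH$. Hence $\rho$ is non-elementary.

Given $\rho$, straighten $T$ using Proposition \ref{cone}(b). Each lifted triangle develops onto a non-degenerate triangle, whose vertices are the fixed points of certain conjugates of the $\rho(a_i)$. So $\rho$ determines the edge lengths, and therefore the metric, continuously.

If $\rho'$ is close to $\rho$, the $\rho'(a_i)$ are still rotations and the corresponding triangles are still non-degenerate, with the same orientations. They glue to a cone metric on $\Sigma$ whose holonomy is the restriction of $\rho'$. Its angles $\theta_i'$ are close to the $\theta_i$, so it is admissible. The rotation $\rho'(a_i)$ is one of the two square roots of the rotation through $\theta_i'$, and by continuity it is the one through $\pi+\theta_i'/2$. Thus $[\rho']\in\Omega_\sigma$.
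\end{proof}

\begin{thm}
\label{proper}
The sets $\Omega_\sigma$ are pairwise disjoint. Their union is invariant under $\Mod(N)$, which acts on it properly discontinuously.
\end{thm}

\begin{proof}
By Corollary \ref{elliptic}, we can recover $\sigma$ from $[\rho]\in\Omega_\sigma$ as the set of one-sided curves with elliptic image. This proves disjointness. Clearly a mapping class $\varphi$ carries $\Omega_\sigma$ to $\Omega_{\varphi(\sigma)}$.

As the $\Omega_\sigma$ are open and disjoint, a compact subset of their union meets only finitely many of them, each in a compact set. It therefore suffices to show that the stabiliser of $\sigma$ acts properly discontinuously on $\Omega_\sigma$. By Epstein's result on the M\"obius strip, this stabiliser injects into the extended mapping class group of $(\Sigma,P)$. The latter acts properly discontinuously on the Teichm\"uller space of $(\Sigma,P)$. By Proposition \ref{open}, taking the conformal class of the cone metric is a continuous equivariant map from $\Omega_\sigma$ to that space. The theorem follows.
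\end{proof}

\begin{cor}
\label{notergodic}
For each of the $2^k-1$ characters $\epsilon\neq w_1$, the variety $\X_\epsilon(N)$ has a connected component on which the action of its stabiliser in $\Mod(N)$ is not ergodic.
\end{cor}

\begin{proof}
The non-zero class $\epsilon+w_1$ is dual to a non-separating curve $c$. If $c$ is one-sided, put $\sigma=\{c\}$. Otherwise, choose a one-sided curve crossing $c$ once. A neighbourhood of the union is a one-holed Klein bottle, in which $c$ is homologous to the sum of two disjoint one-sided curves; let these form $\sigma$. In both cases $\epsilon_\sigma=\epsilon$ by (\ref{character}).

The total cone angle is a continuous invariant function on the union in Theorem \ref{proper}. It is strictly decreasing along the path of equilateral metrics in $\Omega_\sigma$. The preimages of two suitable disjoint intervals are therefore disjoint invariant open sets, both meeting the component which contains this path.
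\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
Let $\Omega$ be the union of those $\Omega_\sigma$ for which $N\setminus\sigma$ is orientable. In view of Corollary \ref{elliptic}, Theorem \ref{proper} and Corollary \ref{notergodic}, it only remains to check that these representations lift to $\SL$.

Choose a spin structure on the closed oriented surface $\Sigma$. Its restriction to $\Sigma\setminus P$ determines a lift of the holonomy of the cone metric. The tangent vectors of a small circle around $p_i$ form a loop on which the spin structure is non-trivial, and they develop along the rotations through the angles from $0$ to $\theta_i$. In a suitable basis, the lifted holonomy of this circle is thus $-R(\theta_i)=R(\pi+\theta_i/2)^2$. By van Kampen's theorem the lift extends over each M\"obius strip.
\end{proof}

\begin{rmk}
When $m\geq2$, the bound $2\pi/3$ is optimal in Corollary \ref{elliptic}. Suppose $\theta_1=\theta_2\in(2\pi/3,\pi)$, so that $t:=2\sin(\theta_1/4)>1$, and let a geodesic of length $b$ enclose $p_1$ and $p_2$. In $N$ it bounds a one-holed Klein bottle containing the two-sided curve $a_1a_2$. The Cayley--Hamilton theorem gives
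$$|\tr\rho(a_1a_2)|=\frac{2+2\cosh(b/2)}{t^2}-2,$$
which is less than $2$ for small $b$.
\end{rmk}

\section{Shortening spines through a M\"obius strip}

We now turn to part (2). From here on all representations take values in $\PSL$, and we call one \textit{\textbf{totally hyperbolic}} if it sends every curve to a hyperbolic element. The graphs below are a variant of the carrier graphs used for hyperbolic $3$-manifolds by White \cite{Whi}.

\subsection{Marked spines}

\begin{defn}
A \textit{\textbf{spine}} is a finite graph $G\subset N$ whose complement is an open disk. A \textit{\textbf{marking}} of $G$ for $\rho$ is a $\rho$-equivariant, piecewise geodesic map $f$ from the preimage of $G$ in $\widetilde N$ to $\HH$. It may be constant on some edges. The \textit{\textbf{length}} $|e|$ of an edge is the length of the image of a lift of $e$, and the length of a subgraph is the sum over its edges.
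\end{defn}

The inclusion of a spine is surjective on fundamental groups, and induces an isomorphism $H_1(G;\Z/2)\cong H_1(N;\Z/2)$. In particular, every embedded circle in $G$ is a non-separating curve.

\begin{defn}
The \textit{\textbf{twisted cycle}} $W(G)$ is the unique mod $2$ cycle in $G$ which is dual to $w_1$. We regard it as a non-empty subgraph of $G$.
\end{defn}

\begin{rmk}
\label{trivalent}
Any marked spine can be made trivalent. We prune its leaves, forget its bivalent vertices, and split its vertices of higher valence into trees on which $f$ is constant. This does not increase $|G|$ and does not change $|W(G)|$. Each circle becomes an isotopic circle of the same length. A trivalent spine has $3k-3$ edges, so there are finitely many up to homeomorphisms of $N$.
\end{rmk}

\subsection{The shortening move}

The next argument is modelled on Hopf's secant proof of the theorem of turning tangents \cite{Hopf}.

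\begin{lem}[M\"obius strip lemma]
\label{mobius}
Let $g\in\PSL$ be hyperbolic, and let $f_+,f_-:\R\to\HH$ be continuous maps with $f_\mp(s+1)=gf_\pm(s)$. Then $f_+(s)=f_-(t)$ for some $s,t$ with $|s-t|<1$.
\end{lem}

\begin{proof}
Identify $\HH$ with $\mathbb{C}$ by a homeomorphism conjugating $g$ to $z\mapsto z+1$. On the strip $|s-t|\leq1$, put $F(s,t):=f_+(s)-f_-(t)$. Then
$$F(t+1,t)=1,\qquad F(s,s+1)=-1,\qquad F(t+1,s+1)=-F(s,t).$$
Suppose $F$ has no zero, and let $\vartheta$ be a continuous branch of its argument. By the third identity, $\vartheta(t+1,s+1)-\vartheta(s,t)$ is a constant odd multiple of $\pi$. Applying this twice gives $\vartheta(s+2,t+2)\neq\vartheta(s,t)$. But $\vartheta$ is constant on the line $s=t+1$. So $F$ has a zero, which lies in the interior of the strip by the first two identities.
\end{proof}

\begin{prop}
\label{move}
Let $\rho$ be totally hyperbolic and let $G$ be a trivalent marked spine. Then there are a segment $e\subset W(G)$ and an arc $e'$ such that $G':=(G\setminus\mathrm{int}\,e)\cup e'$ is a marked spine with the following properties:
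\begin{itemize}
\item the marking is unchanged on $G\setminus\mathrm{int}\,e$, and $|G'|\leq|G|-|W(G)|/6k$;
\item $e'\subset W(G')$;
\item either $e'=e$, or their interiors meet in at most one point.
\end{itemize}
\end{prop}

\begin{proof}
Take a longest edge of $W(G)$, and let $e$ be a closed segment in its interior which carries at least half of its length. Then $|e|\geq|W(G)|/6k$.

Cut $N$ along $G\setminus\mathrm{int}\,e$. The resulting surface $B$ is a disk with two boundary segments glued together. Its core meets $G$ exactly once, in $e$, so it has odd intersection with $W(G)$ and is one-sided. Hence $B$ is a M\"obius strip. Write it as the quotient of $\R\times[-1,1]$ by $(s,y)\mapsto(s+1,-y)$, with $e$ the image of $\{0\}\times[-1,1]$.

The marking induces maps $f_\pm$ on the lines $y=\pm1$, and the core of $B$ has hyperbolic image. Lemma \ref{mobius} provides $s,t$ with $f_+(s)=f_-(t)$ and $|s-t|<1$. By this inequality, the straight segment from $(t,-1)$ to $(s,1)$ is disjoint from its translates. It therefore projects to an embedded arc $e'$ which cuts $B$ into a disk, and the third property holds.

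Thus $G'$ is a spine, and we may extend the marking to be constant on each lift of $e'$. This gives $|G'|=|G|-|e|$. The core of $B$ is one-sided and meets $G'$ exactly once, in $e'$, so $e'\subset W(G')$.
\end{proof}

\section{Limits of totally hyperbolic representations}

In this section $\rho_\infty$ is the limit of a sequence of totally hyperbolic representations $\rho_n$. Thus $|\tr\rho_\infty(c)|\geq2$ for every curve $c$. We say $c$ is \textit{\textbf{killed}} if $\rho_\infty(c)$ is the identity. The first lemma is Goldman's trace reduction argument \cite{Gol03}.

\begin{lem}
\label{torus}
The restriction of $\rho_\infty$ to any one-holed torus in $N$ is non-elementary.
\end{lem}

\begin{proof}
Let $u,v$ be a basis for the fundamental group of the torus. Let $x,y,z$ be the traces of $u,v,uv$ under a lift of $\rho_n$ on this free group. The commutator has trace $K=x^2+y^2+z^2-xyz-2$, and $|x|,|y|,|z|,|K|>2$. We claim that $K<-2$ or $K>18$.

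Suppose instead that $2<K\leq18$. Then $xyz>0$ for every basis, so after changing signs and reordering we may assume $2<x\leq y\leq z$. The triple $(x,y,z')$ with $z'=xy-z$ comes from another basis, and
$$(z-y)(y-z')=(x-2)(y^2-x-2)+K-2>K-2.$$
Hence $z-z'>2\sqrt{K-2}$, while $z'>2$. Repeating this step decreases the positive quantity $x+y+z$ by a fixed amount indefinitely, which proves the claim.

In the limit the commutator trace is therefore not $2$. So $\rho_\infty(u)$ and $\rho_\infty(v)$ have no common fixed point in $\HH\cup\partial\HH$. Neither is a half-turn, so they have no common invariant geodesic either.
\end{proof}

\begin{lem}
\label{large}
Let $S\subset N$ be an orientable subsurface of positive genus whose boundary curves are killed, and put $\Gamma:=\rho_\infty(\pi_1S)$. Then every real $2\times2$ matrix of rank one is projectively a limit of elements of $\Gamma$.
\end{lem}

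\begin{proof}
By Lemma \ref{torus}, $\Gamma$ is non-elementary, so it is dense or discrete. If it is dense or cocompact, the fixed point pairs of its hyperbolic elements are dense in $\partial\HH\times\partial\HH$. Taking high powers of these elements gives the statement.

Otherwise $\Gamma$ is a finitely generated, non-cocompact Fuchsian group, hence a free product of cyclic groups. Form a classifying space for $\Gamma$ by joining classifying spaces of the factors to a base point with segments. Let $\overline S$ be $S$ with its boundary capped by disks, and realise $\pi_1\overline S\to\Gamma$ by a map transverse to the midpoints of the segments.

The preimage of the midpoints consists of disjoint circles with trivial image in $\Gamma$, and each complementary piece has cyclic image. Either some circle is non-separating, or some piece has positive genus. In both cases $\overline S$ contains a one-holed torus with cyclic image. We may isotope it into $S$, contradicting Lemma \ref{torus}.
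\end{proof}

\begin{prop}
\label{survive}
A two-sided curve $c$ is not killed if either:
\begin{enumerate}
\item[(a)] $c$ is non-separating; or
\item[(b)] $c$ separates $N$ into two pieces, each containing a one-holed torus, and one of the pieces is orientable.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $c$ is killed, and place the base point on $c$. Write $\rho_n(c)=\pm\exp X_n$ with $0\neq X_n\to0$. Passing to a subsequence, $X_n/\|X_n\|$ converges to a non-zero traceless matrix $X$ with real eigenvalues. For each $t\in\R$ there are integers $j_n$ such that
\begin{equation}
\label{flow}
\rho_n(c^{j_n})\longrightarrow e^{tX}.
\end{equation}
We distinguish three cases. \newline

\noindent\textbf{Case 1}: $N\setminus c$ is connected and non-orientable. Then some two-sided curve crosses $c$ once. The two curves span a one-holed torus with cyclic image, contrary to Lemma \ref{torus}. \newline

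\noindent\textbf{Case 2}: $N\setminus c$ is connected and orientable. Cutting along $c$ gives a surface $S$, which has positive genus since $k\geq3$. Let $d$ be a simple loop crossing $c$ once, viewed as an arc between the two boundary components of $S$. Define $\Gamma$ as in Lemma \ref{large}, with $\pi_1S$ based at the start of $d$.

Let $\gamma\in\Gamma$. Dragging the first boundary component around a suitable loop in $\overline S$ turns $d$ into a simple loop $d'$ with $\rho_\infty(d')=\gamma\rho_\infty(d)$. Each $c^jd'$ is obtained from $d'$ by Dehn twists, so it is represented by a curve. By (\ref{flow}),
$$|\tr(e^{tX}\gamma\rho_\infty(d))|\geq2\qquad\text{for all }t\in\R.$$
In particular, these traces have the same sign at $t=0$ and $t=1$. Lemma \ref{large} now gives $\tr(M)\tr(e^XM)\geq0$ for every matrix $M=\xi\zeta^T$ of rank one. That is, $(\zeta^T\xi)(\zeta^Te^X\xi)\geq0$ for all $\xi,\zeta\in\R^2$. This fails for some $\zeta$ as soon as $\xi$ is not an eigenvector of $e^X$. \newline

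\noindent\textbf{Case 3}: $c$ is as in (b). Let $S$ be the orientable piece, with image $\Gamma$, and let $S'$ be the other. Choose a simple non-separating based loop $g_1$ in $S$. By Lemma \ref{torus}, $h_1:=\rho_\infty(g_1)$ is not the identity.

We also need a simple non-separating based loop $g_2$ in $S'$ such that $h_2:=\rho_\infty(g_2)$ is hyperbolic and does not commute with $e^X$. Take a one-holed torus in $S'$ touching the base point, with a basis $u,v$ such that all $u^jv$ are simple based loops. Choose matrices for $\rho_\infty(u)$ and $\rho_\infty(v)$, the first having trace $x\geq2$. The traces $z_j$ of $\rho_\infty(u^jv)$ are non-zero and satisfy $z_{j-1}+z_{j+1}=xz_j$. They are unbounded: this is clear if $x>2$, while if $x=2$ then $(z_1-z_0)^2+2$ is the commutator trace, which is not $2$. So two consecutive elements $\rho_\infty(u^jv)$ are hyperbolic. They do not commute with each other, so one of them does not commute with $e^X$. This provides $g_2$.

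After possibly inverting $g_2$, the product $g_1g_2$ is represented by a curve. Dragging $\partial S$ around a loop in $\overline S$ conjugates $h_1$ by any given $\gamma\in\Gamma$, and twisting about $c$ conjugates $g_2$ by powers of $c$. As in Case 2, we conclude that
$$t\longmapsto\tr\big(\gamma h_1\gamma^{-1}\,e^{tX}h_2e^{-tX}\big)$$
has constant sign.

Put $J:=R(-\pi)$, so that $\gamma^{-1}=J\gamma^TJ^T$. As $h_1$ is not scalar, we can fix $\zeta$ with $\zeta^Th_1J\zeta\neq0$. If $\gamma$ tends projectively to $\xi\zeta^T$, then $\gamma h_1\gamma^{-1}$ tends projectively to $\xi(J\xi)^T$. Since $\tr(\xi(J\xi)^Th)=\det(\xi,h\xi)$, Lemma \ref{large} yields
$$\det(\xi,h_2\xi)\cdot\det(\xi,e^Xh_2e^{-X}\xi)\geq0\qquad\text{for all }\xi\in\R^2.$$
Each factor changes sign exactly at the two eigenlines of the corresponding hyperbolic matrix. So $e^X$ preserves the pair of eigenlines of $h_2$. Since $e^X$ is not a half-turn, it commutes with $h_2$, which is a contradiction.
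\end{proof}

\section{Bowditch's question for non-orientable surfaces}

Throughout this section we assume, for a contradiction, that $\rho$ is totally hyperbolic.

\subsection{Short circles}

We shall twice use the following limiting procedure. Let $G_n$ be marked spines for $\rho$, with bounded length and a bounded number of edges. After passing to a subsequence, there are a spine $G$ and homeomorphisms $\varphi_n$ of $N$ with $\varphi_n(G)=G_n$. Pull the markings back to $G$, and compose them with elements of $\PSL$ so that one lifted vertex always has the same image.

The results are markings of $G$ for conjugates $\rho_n$ of $\rho\circ(\varphi_n)_*$, and these are again totally hyperbolic. The image of each lifted vertex stays bounded. A subsequence of the $\rho_n$ therefore converges to some $\rho_\infty$.

If the length of a circle in $G$ tends to zero, then its image under $\rho_\infty$ fixes a point of $\HH$. It also has trace at least $2$ in absolute value. So \textit{every such circle is killed}.

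\begin{lem}
\label{short}
For each $L>0$ there exists $\eta>0$ such that a marked spine of length at most $L$ contains at most one circle of length less than $\eta$. Moreover, such a circle is one-sided.
\end{lem}

\begin{proof}
By Remark \ref{trivalent} we need only consider trivalent spines. If the lemma fails, the limiting procedure gives a spine $G$ containing either a two-sided circle, or two distinct one-sided circles $C,C'$, with lengths tending to zero. Proposition \ref{survive}(a) excludes the first possibility.

In the second, the non-zero cycle $C+C'$ is a disjoint union of circles with lengths tending to zero. These are all one-sided, and their number is even because $w_1(C+C')=0$. So two disjoint one-sided curves are killed. Join them by an arc and take a regular neighbourhood. This is a one-holed Klein bottle on which $\rho_\infty$ is trivial. It contains a non-separating two-sided curve, again contradicting Proposition \ref{survive}(a).
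\end{proof}

\subsection{Persistence of the twisted cycle}

Start with any trivalent marked spine $G_0$. Given $G_n$, let $G_n'$ be the spine of Proposition \ref{move}, in which $e_n$ has been exchanged for $e_n'$. Let $G_{n+1}$ be the result of making $G_n'$ trivalent. Put $W_n:=W(G_n)$ and $W_n':=W(G_n')$. Then $|W_n'|=|W_{n+1}|$ and
\begin{equation}
\label{sum}
\sum_{n\geq0}|W_n|\leq6k\,|G_0|.
\end{equation}

Take $\eta$ from Lemma \ref{short}, with $L=|G_0|$. For large $n$ we have $|W_n|+|W_n'|<\eta$. Then $W_n$ and $W_n'$ are single one-sided circles, and $W_n'$ is isotopic to $W_{n+1}$.

\begin{lem}
\label{persist}
For all large $n$, the curves $W_n$ and $W_{n+1}$ are isotopic.
\end{lem}

\begin{proof}
Suppose that $W_n$ and $W_n'$ are non-isotopic for infinitely many $n$, and restrict to large $n$ of this kind. In particular $e_n\neq e_n'$.

We first show that the two curves can be made to cross exactly once. Write $W_n=e_n\cup Q$ and $W_n'=e_n'\cup Q'$, where $Q$ and $Q'$ are embedded paths in $G_n\setminus\mathrm{int}\,e_n$. A circle in $Q\cup Q'$ would be a second circle in $G_n$ of length less than $\eta$. So there is none, and $Q\cap Q'$ is empty or connected. By Proposition \ref{move}, $W_n\cap W_n'$ then has at most two components, each a point or a segment. A small isotopy replaces each component by at most one transverse crossing. The curves are homologous and one-sided, so the number of crossings is odd, and hence is one.

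The graphs $G_n\cup e_n'$ have a bounded number of edges, and their complementary regions are disks. We may therefore apply the limiting procedure in such a way that they all pull back to one graph, with $W_n$ and $W_n'$ pulling back to fixed curves $W$ and $W'$. Each of these curves passes through a vertex of the subdivided spine, and its holonomy displaces the image of that vertex by an amount tending to zero. So both are killed.

Isotope $W$ and $W'$ to cross once, and let $Y$ be a regular neighbourhood of their union. This is a projective plane with two holes, and $\rho_\infty$ is trivial on $\pi_1Y$. By Proposition \ref{survive}(a), both of its boundary components separate $N$. They cut off surfaces $S_1$ and $S_2$, which are orientable because $W$ is dual to $w_1$. By Proposition \ref{survive}(b) one of them, say $S_1$, is a disk. But then $Y\cup S_1$ is a M\"obius strip, and $W$ and $W'$ are both isotopic to its core. This contradicts our assumption.
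\end{proof}

\begin{proof}[Proof of part (2) of the Main Theorem]
By Lemma \ref{persist} there is a single curve $\alpha$ which is isotopic to $W_n$ for all large $n$. Since $\rho(\alpha)$ is hyperbolic, $|W_n|\geq\ell_\rho(\alpha)>0$ for all these $n$. This contradicts (\ref{sum}). Hence no representation $\pi_1(N)\to\PSL$ is totally hyperbolic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bow} B.~H. Bowditch. Markoff triples and quasifuchsian groups. \textit{Proc. London Math. Soc.}, 77:697--736, 1998.

\bibitem{CMS} D.~Chasteen-Boyd, S.~Maloni and S.~Schlich. Dynamics and geometry of character varieties for surface groups. arXiv:2607.06473, 2026.

\bibitem{DrP} E.~B. Dryden and H.~Parlier. Collars and partitions of hyperbolic cone-surfaces. \textit{Geom. Dedicata}, 127:139--149, 2007.

\bibitem{DP} G.~Dupont and F.~Palesi. Quasi-cluster algebras from non-orientable surfaces. \textit{J. Algebraic Combin.}, 42:429--472, 2015.

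\bibitem{Eps} D.~B.~A. Epstein. Curves on 2-manifolds and isotopies. \textit{Acta Math.}, 115:83--107, 1966.

\bibitem{GPW} C.~Gilbert, M.~Philbin and K.~Wright. Matrix formulae and skein relations for quasi-cluster algebras. \textit{SIGMA}, 22:019, 2026.

\bibitem{Gol88} W.~M. Goldman. Topological components of spaces of representations. \textit{Invent. Math.}, 93:557--607, 1988.

\bibitem{Gol03} W.~M. Goldman. The modular group action on real $\mathrm{SL}(2)$-characters of a one-holed torus. \textit{Geom. Topol.}, 7:443--486, 2003.

\bibitem{Gol06} W.~M. Goldman. Mapping class group dynamics on surface group representations. In \textit{Problems on mapping class groups and related topics}, Proc. Sympos. Pure Math. 74, 189--214, 2006.

\bibitem{Hopf} H.~Hopf. \"Uber die Drehung der Tangenten und Sehnen ebener Kurven. \textit{Compositio Math.}, 2:50--62, 1935.

\bibitem{JR} V.~Joshi and I.~Ryu. From Bowditch question to Goldman conjecture for type-preserving representations. arXiv:2609.02065, 2026.

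\bibitem{Lee} M.~Lee. Dynamics on the $\mathrm{PSL}(2,\mathbb{C})$-character variety of a twisted $I$-bundle. \textit{Groups Geom. Dyn.}, 9:187--201, 2015.

\bibitem{MPY} S.~Maloni, F.~Palesi and T.~Yang. On type-preserving representations of the thrice punctured projective plane group. arXiv:1807.08298, 2018.

\bibitem{MW} J.~March\'e and M.~Wolff. The modular action on $\mathrm{PSL}_2(\R)$-characters in genus 2. \textit{Duke Math. J.}, 165:371--412, 2016.

\bibitem{Min} Y.~N. Minsky. On dynamics of $\mathrm{Out}(F_n)$ on $\mathrm{PSL}_2(\mathbb{C})$ characters. \textit{Israel J. Math.}, 193:47--70, 2013.

\bibitem{Pal10} F.~Palesi. Connected components of spaces of representations of non-orientable surfaces. \textit{Comm. Anal. Geom.}, 18:195--217, 2010.

\bibitem{Pal11} F.~Palesi. Ergodic actions of mapping class groups on moduli spaces of representations of non-orientable surfaces. \textit{Geom. Dedicata}, 151:107--140, 2011.

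\bibitem{Sch} M.~Scharlemann. The complex of curves on nonorientable surfaces. \textit{J. London Math. Soc.}, 25:171--184, 1982.

\bibitem{TWZ} S.~P. Tan, Y.~L. Wong and Y.~Zhang. Generalizations of McShane's identity to hyperbolic cone-surfaces. \textit{J. Differential Geom.}, 72:73--112, 2006.

\bibitem{Whi} M.~E. White. Injectivity radius and fundamental groups of hyperbolic 3-manifolds. \textit{Comm. Anal. Geom.}, 10:377--395, 2002.

\bibitem{Wil} J.~Wilson. Positivity for quasi-cluster algebras. arXiv:1912.12789, 2019.

\bibitem{Yang} T.~Yang. On type-preserving representations of the four-punctured sphere group. \textit{Geom. Topol.}, 20:1213--1255, 2016.

\end{thebibliography}

\end{document}
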